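\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.10in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cat}{Cat}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Noncrossing permutations avoiding 321}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{noncrossing} (or \emph{quasi-Stirling}) permutation of
$\{1,1,\dots,n,n\}$ is an arrangement of this multiset with no subsequence
$abab$, $a\ne b$. Archer, Gregory, Pennington and Slayden asked for the number
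of these that avoid a given pattern of length three. The case of $321$ has
remained open, while the other noncrossing case and both nonnesting cases have
been solved and have algebraic generating functions. We determine the missing
generating function as a limit of ratios of explicit determinants, and prove
that it has infinitely many poles in the interval $(0,1/6)$. It is therefore
not D-finite. Its coefficients satisfy $c_n\sim\kappa\gamma^n$ with
$\gamma>6.4$. The determinant formula and the purely exponential growth extend
to any number $k\ge2$ of copies of each value. The proof turns a generating
tree into a self-adjoint operator, and uses a positivity inequality to show
that no zero eigenvalue of this operator is cancelled in the generating
function.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\ge2$. Let $\W_n$ be the set of words $w=w_1\cdots w_{kn}$ that
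contain $k$ copies of each value $1,\dots,n$ and have the following two
properties:
\begin{enumerate}
\item[(N)] $w$ is \emph{noncrossing}: it has no subsequence $abab$ with $a\ne b$.
\item[(A)] $w$ \emph{avoids} $321$: it has no strictly decreasing subsequence of
  length three.
\end{enumerate}
Write $c_n=|\W_n|$, so that $c_0=1$, and $C(z)=\sum_{n\ge0}c_nz^n$. The main
case is $k=2$.

For $k=2$, the words satisfying (N) are the \emph{quasi-Stirling permutations}
of Archer, Gregory, Pennington and Slayden \cite{AGPS}, which encode labelled
plane trees. The version for general $k$ is due to Elizalde \cite{El}. The paper
\cite{AGPS} counts the quasi-Stirling permutations avoiding any two or more
patterns of length three, and poses the problem for a single pattern. Elizalde
and Luo \cite{EL} did the same for \emph{nonnesting} permutations, in which
$abba$ is forbidden instead of $abab$. Up to symmetry this left four problems:
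the patterns $231$ and $321$ in each of the two families.

Archer and Laudone \cite{AL} solved both problems for $231$. They named $321$ as
the primary open question, recorded the bounds $\Cat(n)\le c_n\le\Cat(n)^2$ in
terms of the Catalan numbers, and also suggested studying more general
multisets. Cowan \cite{Co} then solved the nonnesting problem for $321$,
obtaining growth of order $6^nn^{-3/2}$. All three generating functions found in
these papers are algebraic. We solve the fourth problem, whose answer is of a
different nature.

Throughout the paper, put $m=k-1$, $\alpha=1/(1-u)$, $\beta=1/(1-v)$, and
\begin{equation}\label{eq:KB}
  K=1-u\beta^m-v\alpha^m,\qquad
  B=\frac1K\sum_{i=1}^{m}\alpha^{m-i}\beta^{i-1}
    -\sum_{i=1}^{m-1}\alpha^{m-i}\beta^{i}.
\end{equation}
For $k=2$ these are simply $K=1-\frac{u}{1-v}-\frac{v}{1-u}$ and $B=1/K$.

\begin{theorem}\label{thm:main}
Substitute $u=z(1+s)$ and $v=z(1+t)$, and define rational functions $a_{ij}(z)$ by
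\begin{equation}\label{eq:A}
  \sum_{i,j\ge0}a_{ij}\,s^it^j\;=\;\frac{K}{1-st}+z\,(\alpha^m+\beta^m-B).
\end{equation}
Then, for every $d\ge0$,
\[
  C(z)\;\equiv\;\frac{\det(a_{ij})_{1\le i,j\le d}}{\det(a_{ij})_{0\le i,j\le d}}
  \pmod{z^{2d+2}}.
\]
\end{theorem}

In particular, for fixed $k$, the number $c_n$ can be computed in time
polynomial in $n$. For $k=2$ we obtain
\[
  C(z)=1+z+4z^2+19z^3+96z^4+510z^5+2814z^6+15975z^7+\cdots.
\]
A power series is \emph{D-finite} if it satisfies a nontrivial linear
differential equation with polynomial coefficients. This holds if and only if
its coefficients are \emph{P-recursive}, that is, satisfy a nontrivial linear
recurrence with polynomial coefficients. Every algebraic series is D-finite
\cite{St}. Our central result excludes a formula of any of these kinds.

\begin{theorem}\label{thm:poles}
Let $k=2$. Then $C$ extends to a meromorphic function on the disc $|z|<1/6$,
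with infinitely many poles in the interval $(0,1/6)$. Consequently $C$ is not
D-finite, and the number of noncrossing permutations of $\{1,1,\dots,n,n\}$
avoiding $321$ is not P-recursive.
\end{theorem}

Let $r_*$ be the root of $2r=(1-r)^m$ in $(0,1)$, and let $z_*=r_*/2$. For $k=2$
we have $z_*=1/6$.

\begin{corollary}\label{cor:asy}
For every $k\ge2$ there are constants $\kappa>0$, $\gamma>1/z_*$ and
$0<\theta<1$ such that
\[
  c_n=\kappa\,\gamma^n\bigl(1+O(\theta^n)\bigr).
\]
For $k=2$, the number $1/\gamma$ is the least $z>0$ at which the matrix
$(a_{ij}(z))_{i,j\ge0}$ has a nonzero null vector in $\ell^2$, and $\gamma>6.4$.
\end{corollary}

\begin{corollary}\label{cor:reverse}
The three statements above also hold for noncrossing permutations avoiding $123$.
\end{corollary}

\begin{proof}
Read backwards, $abab$ becomes $baba$ and $321$ becomes $123$. So reversal is a
bijection between the two classes.
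\end{proof}

Theorem~\ref{thm:poles} contrasts with the known results on related classes. If
(N) is dropped, the generating function is algebraic for every $k$, by Shar and
Zeilberger \cite{SZ}. For ordinary permutations, forbidding $321$ and finitely
many further patterns also gives an algebraic series \cite{ABRV}. Permutation
classes that are not P-recursive were first constructed by Garrabrant and Pak
\cite{GP}, using very large sets of patterns, and Zinn-Justin \cite{ZJ} has
recently treated two concrete classes by solving $q$-difference equations. Our
argument needs no explicit solution. It uses the spectrum of a transfer
operator, as Ehrenborg, Kitaev and Perry \cite{EKP} did for consecutive
patterns. The main difficulty is to rule out cancellation between the numerator
and the denominator in Theorem~\ref{thm:main}.

Section~\ref{sec:prelim} cuts a noncrossing word into blocks and counts them.
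Section~\ref{sec:tree} arranges the words in a generating tree that appends one
block at a time. Section~\ref{sec:eqs} makes the resulting equation symmetric
and proves Theorem~\ref{thm:main}. Section~\ref{sec:spec} proves
Corollary~\ref{cor:asy} and Theorem~\ref{thm:poles}, and Section~\ref{sec:verif}
contains some numerical checks.

\section{Preliminaries}\label{sec:prelim}

All words are over the positive integers. A word is \emph{regular} if each value
that occurs in it occurs exactly $k$ times. A \emph{block} is a nonempty regular
noncrossing word that begins and ends with the same value, called its
\emph{root}.

Suppose that $b$ occurs between two consecutive copies of $a\ne b$ in a
noncrossing word. Then every copy of $b$ lies between those two copies of $a$,
since otherwise we would see $abab$ or $baba$. Hence a regular noncrossing word
is, in a unique way, a concatenation of blocks on disjoint sets of values.
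Conversely, every such concatenation is noncrossing. Likewise, the blocks with
root $a$ are the words
\[
  a\,g_1\,a\,g_2\cdots a\,g_m\,a,
\]
where the \emph{gaps} $g_i$ are regular noncrossing words, possibly empty, on
disjoint sets of values different from $a$.

A value or letter of a block is \emph{high} if it exceeds the root, and
\emph{low} if it is less than the root. The block has \emph{type} $(p,q)$ if it
has $p$ high values and $q$ low values.

\begin{lemma}\label{lem:block}
A block avoids $321$ if and only if
\begin{enumerate}
\item[(i)] its high letters are weakly increasing;
\item[(ii)] its low letters are weakly increasing;
\item[(iii)] no copy of the root has both a high letter to its left and a low
  letter to its right.
\end{enumerate}
\end{lemma}

\begin{proof}
A violation of (i) forms a $321$ with the last letter, a violation of (ii) forms
one with the first letter, and a violation of (iii) is itself a $321$.
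Conversely, under (i) and (ii), a strictly decreasing triple must consist of a
high letter, a copy of the root and a low letter, which (iii) forbids.
\end{proof}

Let $b_{pq}$ be the number of $321$-avoiding blocks of type $(p,q)$ on a given
set of $p+q+1$ values.

\begin{lemma}\label{lem:count}
We have $\sum_{p,q\ge0}b_{pq}u^pv^q=B(u,v)$. This series is symmetric in $u$ and
$v$, and $B(u,0)=\alpha^m$.
\end{lemma}

\begin{proof}
By (i) and (ii), a block is determined once we know which positions hold high
letters, low letters and the root. We count these arrangements, with $u$ marking
high values and $v$ marking low values.

A gap with no high letter is a sequence of runs of $k$ equal letters, so such
gaps are counted by $\beta$. Gaps with no low letter are counted by $\alpha$.
Now factor an arbitrary gap into blocks of its own. If one of these has a high
root, then by (i) it contains no other high value, so its $m$ gaps contain low
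letters only. Such factors are counted by $u\beta^m$. Factors with a low root
are counted by $v\alpha^m$. Any sequence of these factors is allowed, so
arbitrary gaps are counted by $1/K$.

If there is a high letter, let $g_i$ be the first gap containing one. Condition
(iii) says exactly that the later gaps have no low letter. The total is
therefore
\[
  \beta^m+\sum_{i=1}^m\beta^{i-1}\Bigl(\frac1K-\beta\Bigr)\alpha^{m-i}=B.
\]
The symmetry is visible in \eqref{eq:KB}. The last display gives
$B(0,v)=\beta^m$, and hence $B(u,0)=\alpha^m$.
\end{proof}

\section{A generating tree}\label{sec:tree}

\subsection{The label}

We build words from left to right, so we must allow some values to be missing.

\begin{definition}
A regular noncrossing word $w$ is \emph{admissible} if, whenever a letter $c$
has a larger letter somewhere to its left, all $k$ copies of each of
$1,\dots,c-1$ also stand to its left. The \emph{size} of $w$ is the number of
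distinct values in it. Its \emph{label} is the number of positive integers less
than $\max w$ that do not occur in $w$. The empty word has maximum $0$ and
label $0$.
\end{definition}

\begin{lemma}\label{lem:adm}
Admissible words avoid $321$, and $\W_n$ is the set of admissible words of size
$n$ and label $0$. Removing the last block from a nonempty admissible word
leaves an admissible word.
\end{lemma}

\begin{proof}
The middle letter of a $321$ would violate the definition. Conversely, let $w$
contain $k$ copies of each of $1,\dots,n$. A letter of $w$ that violates the
definition has a larger letter to its left and a smaller letter to its right,
so $w$ contains $321$. The last assertion holds because the condition on a
letter involves only the letters to its left.
\end{proof}

Thus the admissible words form a tree rooted at the empty word, in which a child
is obtained from its parent by appending one block.

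\subsection{Extensions}

Call a positive integer \emph{unused} if it does not occur in $w$.

\begin{lemma}\label{lem:extend}
Let $w$ be admissible, and let $\tau$ be a block on unused values, with root $a$
and type $(p,q)$. Then $w\tau$ is admissible if and only if $\tau$ avoids $321$
and one of the following holds:
\begin{enumerate}
\item[(a)] $a>\max w$ and the low values of $\tau$ are the $q$ smallest unused
  values; moreover, if $p\ge1$, they comprise all the unused values below $a$.
\item[(b)] $a<\max w$, the root $a$ is the smallest unused value (so that
  $q=0$), and every high value of $\tau$ exceeds $\max w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $w\tau$ is admissible. Then $\tau$ avoids $321$. Assume first that
$a>\max w$. Each low letter has $a$ to its left, so every unused value below it
occurs in $\tau$. If $p\ge1$, the same is true of the last copy of $a$, which
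has a high letter to its left. This gives (a). Assume next that $a<\max w$. The
first copy of $a$ has a larger letter to its left, so all smaller values occur
in $w$. A high value less than $\max w$ would form a $321$ with $\max w$ and the
last copy of $a$. This gives (b).

For the converse, we need only check the letters of $\tau$. In both cases the
high letters exceed $\max w$ and are weakly increasing, so none has a larger
letter to its left. The low letters are weakly increasing and carry the smallest
unused values, so they satisfy the condition. In case (b), all values below $a$
occur in $w$, so the copies of $a$ satisfy it too. In case (a), a copy of $a$
with a larger letter to its left must follow a high letter. Then $p\ge1$, so
every unused value below $a$ is a low value of $\tau$. By
Lemma~\ref{lem:block}(iii), all the low letters precede this copy of $a$.
\end{proof}

\subsection{The succession rule}

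Define three operators on $\Q[[x]]$:
\[
  Mf=\frac{f}{1-x},\qquad Df=\frac{f-f(0)}{x},\qquad Ef=f(0).
\]

\begin{theorem}\label{thm:succ}
Let $w$ be admissible with label $h$. Give each child of $w$ the weight
$z^jx^{h'}$, where $j$ is the size of the appended block and $h'$ is the label
of the child. The total weight of the children is $Rx^h$, where
\begin{equation}\label{eq:R}
  R=\sum_{q\ge0}b_{0q}z^{q+1}D^qM
   +\sum_{p\ge1,\,q\ge0}b_{pq}z^{p+q+1}M^pED^qM
   +\sum_{p\ge0}b_{p0}z^{p+1}M^pD .
\end{equation}
\end{theorem}

\begin{proof}
Once the root and the high and low values have been chosen, there are $b_{pq}$
choices for the block. It remains to count the choices of values.

In case (a) of Lemma~\ref{lem:extend}, let $\ell$ be the number of unused values
below $a$. As $a$ varies, $\ell$ takes each value $\ell\ge h$ once, and
$\sum_{\ell\ge h}x^\ell=Mx^h$. If $p=0$, we need $q\le\ell$, and the new label
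is $\ell-q$. This gives the first sum. If $p\ge1$, we need $q=\ell$, a condition
imposed by $ED^q$. The high values are then any $p$ integers above $a$, and the
new label is the number of integers skipped in choosing them. Each high value
therefore contributes a factor $1/(1-x)$, which gives the second sum.

Case (b) requires $h\ge1$ and uses up one of the $h$ missing values, which is
the effect of $D$. The high values are any $p$ integers above $\max w$. This
gives the third sum.
\end{proof}

\section{Functional equations}\label{sec:eqs}

Let $F\in\Q[[x,z]]$ count admissible words, with $z$ marking the size and $x$
the label. There are finitely many words of each size and label. By
Lemma~\ref{lem:adm} and Theorem~\ref{thm:succ},
\begin{equation}\label{eq:F}
  F=1+RF,\qquad C=EF=\sum_{j\ge0}ER^j1 .
\end{equation}

The operator $R$ becomes symmetric after the change of variable $s=x/(1-x)$.
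This change identifies $\Q[[x]]$ with $\Q[[s]]$ and preserves constant terms.
Let $S$ be multiplication by $s$, let $S^*f=(f-f(0))/s$, and put
\[
  X=I+S,\qquad Y=I+S^*.
\]
From now on we identify an operator with its matrix in the basis
$1,s,s^2,\dots$. Then $Y$ is the transpose of $X$.

\begin{proposition}\label{prop:sym}
We have $R=T+J$, where
\begin{equation}\label{eq:TJ}
\begin{aligned}
  T&=zXY+\sum_{q\ge1}b_{0q}z^{q+1}XY^q+\sum_{p\ge1}b_{p0}z^{p+1}X^pY,\\
  J&=\sum_{p,q\ge1}b_{pq}z^{p+q+1}X^pEY^q .
\end{aligned}
\end{equation}
The matrices $T$ and $J$ are symmetric, and $A=I-R$ is the matrix $(a_{ij})$ of
Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Since $1/(1-x)=1+s$ and $1/x=(1+s)/s$, we have $M=X$ and $D=XS^*$. The relations
$S^*S=I$ and $SS^*=I-E$ give $S^*X=Y$ and $D+E=Y$. Also $EX=E$. It follows that
\[
  D^qM=XY^q,\qquad ED^qM=EY^q,\qquad M+D=XY .
\]
In \eqref{eq:R}, the terms with $p=q=0$ add up to $z(M+D)=zXY$. For $p\ge1$ and
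$q=0$, the second and third sums together contribute
$b_{p0}z^{p+1}X^p(E+D)=b_{p0}z^{p+1}X^pY$. The remaining terms are as in
\eqref{eq:TJ}. The symmetry follows from $b_{pq}=b_{qp}$.

Encode a matrix $Z$ by the series $Z(s,t)=\sum Z_{ij}s^it^j$. Then $I$
corresponds to $1/(1-st)$ and $E$ to $1$. Multiplying by $X$ on the left
multiplies the series by $1+s$, and multiplying by $Y$ on the right multiplies
it by $1+t$. Put $u=z(1+s)$ and $v=z(1+t)$, and note that
$uv/z=u+v-z(1-st)$. Lemma~\ref{lem:count} gives
\begin{align*}
  T(s,t)&=\frac{uv/z+u(\beta^m-1)+v(\alpha^m-1)}{1-st}=\frac{1-K}{1-st}-z,\\
  J(s,t)&=z\,(B-\alpha^m-\beta^m+1).
\end{align*}
Subtracting both from $1/(1-st)$ yields \eqref{eq:A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:F}, the series $C=\sum_j(R^j)_{00}$ counts walks from $0$ to $0$ on
the nonnegative integers, with step weights $R_{ij}$. By \eqref{eq:TJ}, the
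entry $R_{ij}$ is divisible by $z^{\max(1,|i-j|)}$. Hence a closed walk that
leaves $\{0,\dots,d\}$ has weight divisible by $z^{2d+2}$. The other walks are
counted by the $(0,0)$ entry of the inverse of $(a_{ij})_{0\le i,j\le d}$, and
Cramer's rule gives the stated ratio.
\end{proof}

\section{The spectral method}\label{sec:spec}

We now let $z$ be a complex number and let the matrices act on $\ell^2$, with
standard basis $e_0,e_1,\dots$. Note that $\|X\|,\|Y\|\le2$.

\subsection{The singular points}

We use the analytic Fredholm theorem \cite[Thm.~VI.14]{RS}. It states that if
$Z(z)$ is a holomorphic family of compact operators on a domain, and $I-Z(z)$ is
invertible at one point, then $I-Z(z)$ is invertible outside a discrete subset
of the domain and its inverse is meromorphic.

\begin{lemma}\label{lem:mero}
For $|z|<z_*$, the series \eqref{eq:TJ} converge in norm, $\|T(z)\|<1$, the
operator $J(z)$ is compact, and $R(z)\ell^2\subseteq X\ell^2$. The operator
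$A(z)$ is invertible outside a discrete subset $\Sigma$ of this disc, and
$\langle e_0,A(z)^{-1}e_0\rangle$ is a meromorphic continuation of $C$.
\end{lemma}

\begin{proof}
Put $r=2|z|<r_*$. By Lemma~\ref{lem:count},
\[
  \|T\|\le 2r+2r\bigl((1-r)^{-m}-1\bigr)=\frac{2r}{(1-r)^m}<1 .
\]
The same inequality shows that the series for $1/K$, and hence for $B$,
converges at $u=v=r$. The terms of $J$ have rank one, and their norms sum to at
most $|z|B(r,r)$. So $J$ is compact. Every term in \eqref{eq:TJ} has $X$ as a
left factor, and the series still converge when this factor is removed. Hence
$R\ell^2\subseteq X\ell^2$.

The convergence is locally uniform in $z$, and $A(0)=I$. The analytic Fredholm
theorem therefore applies to $A=(I-T)\bigl(I-(I-T)^{-1}J\bigr)$. Near $z=0$ the
Neumann series for $A^{-1}$ converges, and \eqref{eq:F} identifies its $(0,0)$
entry with $C$.
\end{proof}

For $0\le z<z_*$, the operator $A(z)$ is real and self-adjoint, and it is a
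compact perturbation of the invertible positive operator $I-T$. Its negative
spectrum thus consists of finitely many eigenvalues of finite multiplicity.
Their number $\nu(z)$, counted with multiplicity, is the largest dimension of a
subspace on which $\langle f,A(z)f\rangle$ is negative definite. Moreover,
$z\in\Sigma$ if and only if $A(z)$ has a nonzero null vector.

\begin{proposition}\label{prop:neg}
We have $\nu(z)\to\infty$ as $z\uparrow z_*$. Consequently
$\Sigma\cap(0,z_*)$ is infinite.
\end{proposition}

\begin{proof}
For $-1<s<1$, let $f_s=(1,s,s^2,\dots)\in\ell^2$. Then
$\langle f_s,A(z)f_t\rangle$ is the value $A(z;s,t)$ of the rational function in
\eqref{eq:A}.

We first evaluate this rational function at $z=z_*$, $s=1-i\varepsilon$,
$t=1-j\varepsilon$, where $1\le i,j\le d$ and $d$ is fixed. Here
$u=r_*-z_*i\varepsilon$ and $v=r_*-z_*j\varepsilon$. At $(r_*,r_*)$ the function
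$K$ vanishes, and its two partial derivatives are equal and negative. So
\[
  K=c\,(i+j)\varepsilon+O(\varepsilon^2),\qquad
  1-st=(i+j)\varepsilon+O(\varepsilon^2),
\]
with $c>0$. As $\varepsilon\downarrow0$, the only unbounded term in \eqref{eq:A}
is $-z_*B$. By \eqref{eq:KB},
\[
  \varepsilon\,A(z_*;1-i\varepsilon,1-j\varepsilon)\;\longrightarrow\;
  -\frac{z_*\,m\,(1-r_*)^{1-m}}{c}\cdot\frac1{i+j}.
\]
The matrix $\bigl(1/(i+j)\bigr)$ is positive definite, being the Gram matrix of
the functions $e^{-iy}$, $1\le i\le d$, in $L^2(0,\infty)$. Fix $\varepsilon$ so
small that $\bigl(A(z_*;1-i\varepsilon,1-j\varepsilon)\bigr)_{i,j}$ is negative
definite. By continuity, this remains true when $z_*$ is replaced by any
sufficiently close $z<z_*$. For such $z$ we have $\nu(z)\ge d$.

On an interval disjoint from $\Sigma$, the projection onto the negative spectrum
is norm-continuous, so $\nu$ is constant there. If $\Sigma\cap(0,z_*)$ were
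finite, $\nu$ would be constant near $z_*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asy}]
Let $\rho$ be the radius of convergence of $C$. We first show that $\rho\le z$
whenever $\nu(z)>0$. The entries of $R=R(z)$ are nonnegative. By taking absolute
values and truncating, we find a finitely supported unit vector $f\ge0$ with
$\lambda=\langle f,Rf\rangle>1$. The spectral theorem and Jensen's inequality
give $\langle f,R^{2j}f\rangle\ge\lambda^{2j}$. Since $R\ge zXY$ entrywise, we
have $f\le cR^\ell e_0$ entrywise for some $c$ and $\ell$. Therefore
$(R^{2j+2\ell})_{00}\ge c^{-2}\lambda^{2j}$, and the series
$C(z)=\sum_j(R^j)_{00}$ diverges.

Proposition~\ref{prop:neg} now gives $\rho<z_*$. By Pringsheim's theorem and
Lemma~\ref{lem:mero}, $\rho$ is a pole of $C$.

The rest is the standard argument for supercritical sequences
\cite[\S V.2]{FS}. The direct sum of $w\in\W_n$ and $w'\in\W_{n'}$ is the word
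$w$ followed by $w'$ with its values increased by $n$; it lies in $\W_{n+n'}$.
Each word factors uniquely into indecomposable summands, which again satisfy
(N) and (A). So $C=1/(1-G)$, where $G=z+\cdots$ counts the indecomposable words
and converges for $|z|<\rho$. The function $1-1/C$ is holomorphic at $\rho$, so
Pringsheim's theorem shows that $G$ has radius of convergence greater than
$\rho$. We have $G(\rho)=1$ and $G'(\rho)>0$. Since the coefficient of $z$ in
$G$ is positive, $\operatorname{Re}G(z)<1$ at every other point of the disc
$|z|\le\rho$. Thus $\rho$ is a simple pole of $C$, and it is the only
singularity in a slightly larger disc. The asymptotic formula follows, with
$\gamma=1/\rho$ and $\kappa=1/(\rho\,G'(\rho))$.

The pole $\rho$ belongs to $\Sigma$. For $k=2$ it is the least positive element
of $\Sigma$, by Proposition~\ref{prop:pole} below. Finally, for $k=2$, $z=5/32$
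and $s,t\in\{0,4/5\}$, the values of $A(z;s,t)$ form, to four decimal places,
the matrix
\[
  \begin{pmatrix}0.7518&0.5041\\0.5041&0.3199\end{pmatrix}.
\]
Its determinant is less than $-0.01$. So $\nu(z)>0$ for all $z$ near $5/32$, and
$\gamma>32/5$.
\end{proof}

\subsection{A shift inequality}

\emph{From here until the end of the proof of Theorem~\ref{thm:poles}, we take
$k=2$.}

A point of $\Sigma$ need not a priori be a pole of $C$, because the null vectors
of $A(z)$ could be orthogonal to $e_0$. We exclude this by a discrete version of
the commutator argument behind Rellich's identity \cite{Re}. The key fact is
that shifting a vector with vanishing first coordinate away from the boundary
strictly increases the quadratic form of $A$.

The source of positivity is an integral formula for $B=1/K$. Let $\Delta$ be the
disc $|u|<1/3$, and put $P(u)=u(1-u)^2$. A direct calculation gives
\begin{equation}\label{eq:P}
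  (1-u)(1-v)K=1-2u-2v+u^2+uv+v^2=\frac{P(u)-P(v)}{u-v}.
\end{equation}
Up to a change of variables, this kernel occurs in the work of Gessel and Xin
\cite{GX} on Hankel determinants for ternary trees. The use of beta
distributions below follows \cite{MPZ}.

\begin{lemma}\label{lem:integral}
The polynomial $P$ is injective on $\Delta$. There is a probability measure
$\mu$ with support $[0,27/4]$ such that, for $u,v\in\Delta$,
\[
  B(u,v)=\int n_\lambda(u)\,n_\lambda(v)\,d\mu(\lambda),
  \qquad\text{where}\quad n_\lambda(u)=\frac{1-u}{1-\lambda P(u)}.
\]
\end{lemma}

\begin{proof}
On $\Delta^2$ both $|u\beta|$ and $|v\alpha|$ are less than $1/2$, so $K\ne0$.
By \eqref{eq:P}, $P$ is injective on $\Delta$. If $u\in\Delta$ and $P(u)$ is
real, then $P(u)=P(\bar u)$. So $u$ is real and $P(u)<P(1/3)=4/27$. Hence
$n_\lambda$ is holomorphic on $\Delta$ for $0\le\lambda\le27/4$.

For small $u$, Lagrange inversion gives $u=\sum_{j\ge0}\mu_jP(u)^{j+1}$, where
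\[
  \mu_j=\frac1{j+1}\binom{3j+1}{j}
  =\Bigl(\frac{27}4\Bigr)^{j}\,\frac{(2/3)_j}{(3/2)_j}\cdot\frac{(4/3)_j}{(2)_j}
\]
and $(a)_j$ is the rising factorial. These numbers are the moments of
$\frac{27}{4}Z_1Z_2$, where $Z_1$ and $Z_2$ are independent beta variables with
parameters $(2/3,5/6)$ and $(4/3,2/3)$. Let $\mu$ be the law of this random
variable. Then $u=\int P(u)/(1-\lambda P(u))\,d\mu$, and therefore
\[
  \frac{u-v}{P(u)-P(v)}=\int\frac{d\mu(\lambda)}{(1-\lambda P(u))(1-\lambda P(v))}.
\]
With \eqref{eq:P}, this proves the formula near the origin. Both sides are
holomorphic on $\Delta^2$, so it holds there.
\end{proof}

\begin{proposition}\label{prop:shift}
Let $0<z<1/6$, and let $\varphi\in\ell^2$ be a nonzero real vector with
$\varphi_0=0$. Then
\[
  \langle S\varphi,A(z)S\varphi\rangle>\langle\varphi,A(z)\varphi\rangle .
\]
\end{proposition}

\begin{proof}
\emph{Reduction to two terms.} Put $\chi=S\varphi$, so that $\chi_0=\chi_1=0$.
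For $f$ holomorphic on $\Delta$, define
\[
  L(f)=\sum_{i\ge0}\chi_i\,[s^i]\,f\bigl(z(1+s)\bigr).
\]
Since $2z<1/3$, the function $f(z(1+s))$ is holomorphic on a fixed disc of
radius greater than $1$. By Cauchy's estimates, $L$ is continuous for locally
uniform convergence on $\Delta$. We have $L(1)=L(u)=0$. For $H(u,v)$ holomorphic
on $\Delta^2$, write $\LL(H)$ for the result of applying $L$ in both variables.

The difference between the two sides of the proposition is
$\delta=\langle\chi,(A-SAS^*)\chi\rangle$. The matrix $A-SAS^*$ is encoded by
\[
  (1-st)A(z;s,t)=K+z(1-st)(\alpha+\beta)+z(st-1)B .
\]
The first two terms on the right are sums of products of a function of $u$ and
a function of $v$, and in each product one factor is a polynomial of degree at
most one. So $\LL$ annihilates them. Since $z^2(st-1)=uv-z(u+v)$, we obtain
\begin{equation}\label{eq:delta}
  \delta=\frac{1-6z}{z}\,\LL(uvB)+\LL\bigl((6uv-u-v)B\bigr).
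\end{equation}

Let $f$ be holomorphic on $\Delta$ with real Taylor coefficients. Setting $v=0$
in Lemma~\ref{lem:integral} gives $\int n_\lambda\,d\mu=1/(1-u)$. The same lemma
and the Cauchy--Schwarz inequality then show that
\begin{equation}\label{eq:CS}
  \LL\bigl(f(u)f(v)B\bigr)=\int L(fn_\lambda)^2\,d\mu(\lambda)
  \;\ge\;L\Bigl(\frac{f}{1-u}\Bigr)^2 .
\end{equation}

\emph{The second term of \eqref{eq:delta} is nonnegative.} Expanding and using
\eqref{eq:P}, one checks the polynomial identity
\begin{multline*}
  (6uv-u-v)(4-3u)(4-3v)\\
  =(1-3u)(1-3v)\bigl[5(1-u)(1-v)+(2-u)(2-v)\bigr]-9(1-u)(1-v)K .
\end{multline*}
Put $g=3(1-u)/(4-3u)$ and $\tilde g=(1-3u)/(4-3u)=3g-2$. Dividing the identity
by $(4-3u)(4-3v)K$ gives
\[
  (6uv-u-v)B=\tilde g(u)\tilde g(v)\bigl[5(1-u)(1-v)+(2-u)(2-v)\bigr]B-g(u)g(v).
\]
Apply \eqref{eq:CS} with $f=(1-u)\tilde g$ and with $f=(2-u)\tilde g$. Since
$L(\tilde g)=3L(g)$, we get
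\[
  \LL\bigl((6uv-u-v)B\bigr)\;\ge\;5L(\tilde g)^2-L(g)^2\;=\;44\,L(g)^2\;\ge\;0 .
\]

\emph{The first term of \eqref{eq:delta} is positive.} By \eqref{eq:CS} it is
nonnegative. Suppose that it vanishes. Then the continuous function
$\lambda\mapsto L(un_\lambda)$ vanishes on $[0,27/4]$. Expanding at $\lambda=0$
gives $L\bigl(u(1-u)P^j\bigr)=0$ for all $j\ge0$.

Since $P$ is injective on $\Delta$, the domain $P(\Delta)$ is simply connected.
By Runge's theorem, every holomorphic function $f$ on $\Delta$ is a locally
uniform limit of polynomials in $P$. So $L\bigl(u(1-u)f\bigr)=0$ for all such
$f$, and in particular $L(u^j)=0$ for all $j\ge1$. As $L(1)=0$ too, $L$
annihilates all polynomials. This forces $\chi=0$, contrary to $\varphi\ne0$.
\end{proof}

\subsection{The poles}

\begin{proposition}\label{prop:pole}
Every point $z_0\in\Sigma\cap(0,1/6)$ is a pole of $C$.
\end{proposition}

\begin{proof}
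Write $A=A(z_0)$. We first show that a null vector $\psi$ of $A$ with $\psi_0=0$
must be zero. We may assume that $\psi$ is real. Since $\psi=R\psi$,
Lemma~\ref{lem:mero} gives $\psi=\varphi+S\varphi$ for some real
$\varphi\in\ell^2$, and $\varphi_0=\psi_0=0$. By the symmetry of $A$,
\[
  0=\langle S\varphi-\varphi,\,A\psi\rangle
   =\langle S\varphi,AS\varphi\rangle-\langle\varphi,A\varphi\rangle .
\]
Proposition~\ref{prop:shift} gives $\varphi=0$, and hence $\psi=0$.

Now fix a nonzero real null vector $\psi$ of $A$; we have just seen that
$\psi_0\ne0$. Write
\[
  A(z)=\begin{pmatrix}a_{00}(z)&b(z)^{\mathsf T}\\ b(z)&A_1(z)\end{pmatrix}
\]
with respect to the span of $e_0$ and its orthogonal complement. Suppose that
$\eta_0=0$ and $A_1(z_0)\eta=0$. Then $A\eta=ce_0$ for some $c$, and
$c\psi_0=\langle\psi,A\eta\rangle=0$. So $A\eta=0$, and $\eta=0$ by the first
paragraph. Thus $A_1(z_0)$ is injective. It is a compact perturbation of an
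invertible positive operator, so it is invertible.

The Schur complement $\sigma(z)=a_{00}-b^{\mathsf T}A_1^{-1}b$ is therefore
holomorphic near $z_0$. For $z$ near $z_0$, the operator $A(z)$ is invertible
exactly when $\sigma(z)\ne0$, and then $C(z)=1/\sigma(z)$. Since $z_0$ is an
isolated point of $\Sigma$, it is an isolated zero of $\sigma$, and hence a pole
of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles}]
By Lemma~\ref{lem:mero}, $C$ is meromorphic on $|z|<1/6$. By
Propositions~\ref{prop:neg} and~\ref{prop:pole}, it has infinitely many poles in
$(0,1/6)$. A linear differential equation for $C$ with polynomial coefficients
would hold throughout the disc. Every pole of $C$ would then be a zero of the
leading coefficient of that equation, which has only finitely many zeros.
\end{proof}

\begin{remark}
The growth rate $6$ of the nonnesting problem \cite{Co} reappears here as the
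reciprocal of the point where the poles accumulate. Since $\|T(z)\|<1$ for
$|z|<1/6$, these poles are all created by the compact term $J$, which comes from
the blocks having both high and low values.
\end{remark}

\begin{remark}
Proposition~\ref{prop:neg} holds for all $k$, and we expect that $C$ is not
D-finite for any $k\ge2$. We have not proved this for $k\ge3$, since our proof
of Proposition~\ref{prop:shift} depends on the identity \eqref{eq:P}, which is
special to $k=2$.
\end{remark}

\section{Verification}\label{sec:verif}

The following calculations are not used in the proofs.

\begin{enumerate}
\item Put $y=1+s$. Then $X$ is multiplication by $y$, $Yy^j=1+y+\dots+y^j$, and
  $E$ is evaluation at $y=1$. For $k=2$, equations \eqref{eq:F} and
  \eqref{eq:TJ} give the following coefficients $F_n=[z^n]F$:
  \begin{gather*}
    F_1=y,\qquad F_2=3y+y^2,\qquad F_3=11y+7y^2+y^3,\\
    F_4=46y+37y^2+12y^3+y^4,\qquad F_5=220y+186y^2+85y^3+18y^4+y^5,\\
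    F_6=1148y+967y^2+510y^3+163y^4+25y^5+y^6 .
  \end{gather*}
  Their values at $y=1$ are $1,4,19,96,510,2814$. The first five are the numbers
  tabulated in \cite{AGPS}.
\item Summing over walks with the operator in its original form \eqref{eq:R}
  gives $G=z+3z^2+12z^3+53z^4+256z^5+1320z^6+\cdots$ for $k=2$. This leads to
  the same six numbers.
\item For $k=3$, the formula gives $c_2=6$ and $c_3=40$. The latter agrees with
  a direct count over the $12$ noncrossing partitions of nine points into
  triples.
\item For $k=2$, the $4\times4$ matrix of values $A(z;s,t)$ with
  $s,t\in\{0,\frac12,\frac34,\frac9{10}\}$ is positive definite at $z=0.1545$ but
  not at $z=0.155$. This suggests that $\gamma\approx6.46$. We have not proved a
  matching upper bound.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABRV} M. Albert, R. Brignall, N. Ru\v{s}kuc and V. Vatter,
\emph{Rationality for subclasses of 321-avoiding permutations},
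European J. Combin. 78 (2019), 44--72.

\bibitem{AGPS} K. Archer, A. Gregory, B. Pennington and S. Slayden,
\emph{Pattern restricted quasi-Stirling permutations},
Australas. J. Combin. 74 (2019), 389--407.

\bibitem{AL} K. Archer and R. P. Laudone,
\emph{Pattern avoidance in non-crossing and non-nesting permutations},
arXiv:2502.13309.

\bibitem{Co} E. Cowan, \emph{Nonnesting permutations avoiding 123},
arXiv:2608.21680.

\bibitem{EKP} R. Ehrenborg, S. Kitaev and P. Perry,
\emph{A spectral approach to consecutive pattern-avoiding permutations},
J. Comb. 2 (2011), 305--353.

\bibitem{El} S. Elizalde, \emph{Descents on quasi-Stirling permutations},
J. Combin. Theory Ser. A 180 (2021), 105429.

\bibitem{EL} S. Elizalde and A. Luo,
\emph{Pattern avoidance in nonnesting permutations},
Discrete Math. Theor. Comput. Sci. 27:1 (2025), \#13.

\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics},
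Cambridge University Press, 2009.

\bibitem{GP} S. Garrabrant and I. Pak,
\emph{Pattern avoidance is not P-recursive}, arXiv:1505.06508.

\bibitem{GX} I. M. Gessel and G. Xin,
\emph{The generating function of ternary trees and continued fractions},
Electron. J. Combin. 13 (2006), \#R53.

\bibitem{MPZ} W. M{\l}otkowski, K. A. Penson and K. \.{Z}yczkowski,
\emph{Densities of the Raney distributions}, Doc. Math. 18 (2013), 1573--1596.

\bibitem{RS} M. Reed and B. Simon,
\emph{Methods of Modern Mathematical Physics I: Functional Analysis},
revised ed., Academic Press, 1980.

\bibitem{Re} F. Rellich,
\emph{Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein
Randintegral}, Math. Z. 46 (1940), 635--636.

\bibitem{SZ} N. Shar and D. Zeilberger,
\emph{The (ordinary) generating functions enumerating 123-avoiding words with
$r$ occurrences of each of $1,2,\dots,n$ are always algebraic},
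arXiv:1411.5052.

\bibitem{St} R. P. Stanley, \emph{Differentiably finite power series},
European J. Combin. 1 (1980), 175--188.

\bibitem{ZJ} P. Zinn-Justin,
\emph{$q$-difference equations for two classes of pattern avoiding
permutations}, arXiv:2608.09078.

\end{thebibliography}

\end{document}
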